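\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}

\title{Zero Divisors, Simplicity and\\ Gr\"obner-Shirshov Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite Gr\"obner-Shirshov basis solves the word problem of an
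associative algebra. Since the work of Gateva-Ivanova and Latyshev in
1988, it has been asked which structural properties of the algebra can
also be computed from such a basis. In this paper we treat two basic
properties, the absence of zero divisors and simplicity, and show that
neither is algorithmically recognizable.

Over every field, it is undecidable whether the algebra is a domain,
whether it is reduced, and whether it embeds in a division ring. This
holds for Koszul algebras of global dimension at most two that are
defined by quadratic binomials with no compositions. Simplicity is
undecidable for Gr\"obner-Shirshov bases of degree two in the
degree-lexicographic order, over every field that is not algebraic over
a finite field. With another monomial order, it is undecidable over
every field.

\medskip
\noindent\emph{Key words:} Gr\"obner-Shirshov bases; recognizable
properties; zero divisors; simple algebras; Koszul algebras; Leavitt
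algebras; undecidability.
\end{abstract}

\section{Introduction}
\label{sec:int}

Noncommutative algebras usually come to us as generators and relations,
and one of the first tasks in their study is to read off their structure
from these data. Familiar examples, over a field of characteristic zero,
are the following.
\begin{align}
\text{quantum plane}\qquad & yx=q\,xy \quad (q\neq0),\label{eq:qp}\\
\text{Weyl algebra}\qquad & yx=xy+1,\label{eq:weyl}\\
\text{Jacobson algebra}\qquad & yx=1,\label{eq:jac}\\
\text{Leavitt algebra}\qquad & y_ix_j=\delta_{ij},\quad
 x_1y_1+x_2y_2=1.\label{eq:lea}
\end{align}
The first is a domain that is not simple, the second is a simple domain,
the third is neither simple nor a domain, and the fourth is simple and
has zero divisors. In each case the relations form a Gr\"obner-Shirshov
basis, so that every element has a computable normal form. The first
three algebras even have the same normal words.

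For arbitrary finite presentations, hardly any property can be decided
\citep{Bo70}. This obstruction comes from the word problem, which a
finite Gr\"obner-Shirshov basis solves. \citet{GL} therefore took such a
basis as the input and asked which properties become recognizable. They
showed that being finite dimensional, nilpotent, nil or algebraic is
recognizable, and the growth can be computed by the method of
\citet{Uf}. When the relations are monomials, much more can be decided
\citep{GL,BBL}.

Zero divisors have received particular attention. Latyshev asked whether
one can decide if a \emph{given element} is a zero divisor. Algorithms
for special classes were found by \citet{Iy} and \citet{Pi}, and the
general question was answered in the negative by \citet{IM}. Their
algebra visibly has zero divisors, so the result does not tell us
whether one can decide if a \emph{given algebra} has any. For monoids
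with finite convergent rewriting systems, \citet{NO} proved that
cancellativity is undecidable. This is the closest result that we know.
Its statement does not settle the question for algebras, because the
algebra of a cancellative monoid can have zero divisors. We have found no
earlier result on recognizing simplicity from a general finite
Gr\"obner-Shirshov basis.

We prove that neither the absence of zero divisors nor simplicity is
recognizable. Both results already hold for relations of degree two, the
first over every field and the second over every field that is not
algebraic over a finite field.

\subsection{Our approach}

The customary way to put a machine into a set of rewriting rules is to
send the illegal configurations to zero. This produces zero divisors and
proper ideals whatever the machine does. Here we need algebras that have
none of the one, or none of the other, unless a certain search succeeds.
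So we must control all elements of the algebra, and not just the words
that encode configurations.

In each of our constructions there are two ingredients. The first is a
finite Gr\"obner-Shirshov basis whose compositions are trivial for
reasons independent of the search. The second is a homomorphism to a
concrete algebra, in which the desired property can be verified. We show
that the images of the normal words are linearly independent when the
search fails. When it succeeds, we exhibit a zero divisor or a proper
ideal.

In Section~\ref{sec:rec} we review Gr\"obner-Shirshov bases and state the
problem precisely. In Section~\ref{sec:dom} we attach a quadratic algebra
to a finite transducer and prove that it is a domain exactly when the
transducer is unambiguous (Theorem~\ref{thm:dom}). This gives the result
on zero divisors (Corollary~\ref{co:dom}). In Section~\ref{sec:sim} we
attach to an instance of Post's correspondence problem an algebra that
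is simple exactly when the instance has no solution
(Theorem~\ref{thm:sim} and Corollary~\ref{co:sim}). In
Section~\ref{sec:lea} we use cellular automata and Leavitt algebras to
treat simplicity over an arbitrary field (Theorem~\ref{thm:lea} and
Corollary~\ref{co:lea}). Section~\ref{sec:sum} lists what remains open.

\section{Recognizable properties}
\label{sec:rec}

Throughout, $\bfk$ is a field and algebras are associative and unitary.
For a set $X$, we write $M(X)$ for the free monoid on $X$ and $|w|$ for
the length of a word $w$. We put $\NN=\{0,1,2,\dots\}$.

\subsection{Gr\"obner-Shirshov bases}

A \textbf{monomial order} on $M(X)$ is a well-order that is preserved by
left and right multiplication. A linear order on a finite set $X$ gives
the \textbf{degree-lexicographic order}, in which words are compared by
length and then lexicographically from the left.

Let $S\subseteq\bfk\langle X\rangle$ be a set of monic polynomials, and
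let $\bar s$ denote the leading word of $s\in S$. We regard $s$ as the
rewriting rule $\bar s\to\bar s-s$. A word is \textbf{normal} if it has no
subword $\bar s$ with $s\in S$. The set $\Irr(S)$ of normal words spans
the algebra $\bfk\langle X\mid S\rangle$. An overlap of two leading
words, or an inclusion of one in another, gives a word that can be
rewritten in two ways. We call it a \textbf{composition}, and say that it
is \textbf{trivial} if the two results can be rewritten to a common
polynomial.

\begin{theorem}[Composition-Diamond lemma; \citealp{Bo76,Be}]
\label{thm:cd}
The following statements are equivalent.
\begin{enumerate}
\item All compositions of $S$ are trivial.
\item The set $\Irr(S)$ is a $\bfk$-basis of $\bfk\langle X\mid S\rangle$.
\end{enumerate}
\end{theorem}

When these statements hold, $S$ is called a \textbf{Gr\"obner-Shirshov
basis}.

\begin{problem}[Recognition problem]
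\label{pr:rec}
Fix a property of $\bfk$-algebras. Is there an algorithm that, given a
finite set $X$ and a finite Gr\"obner-Shirshov basis
$S\subseteq\bfk\langle X\rangle$, decides whether
$\bfk\langle X\mid S\rangle$ has the property?
\end{problem}

All coefficients in our relations will be integers or, in one case,
elements of a polynomial ring $\FF_p[\vartheta]\subseteq\bfk$. So no
computability assumption on $\bfk$ is needed.

\subsection{Two undecidable problems}

A \textbf{Post instance} $\calp$ is a finite list of pairs $(g_i,h_i)$,
$1\leq i\leq m$, of words in a finite alphabet $\Sigma$. For a sequence of
indices $I=i_1\cdots i_k$, put $g_I=g_{i_1}\cdots g_{i_k}$ and
$h_I=h_{i_1}\cdots h_{i_k}$. A \textbf{solution} of $\calp$ is a nonempty
sequence $I$ with $g_I=h_I$.

\begin{theorem}[\citealp{Po}]
\label{thm:post}
It is undecidable whether a Post instance has a solution.
\end{theorem}

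Let $\Lambda$ be a finite set with at least two elements. A
\textbf{cellular automaton} of radius $r$ is a map
$F:\Lambda^\ZZ\to\Lambda^\ZZ$ of the form
$(F\xi)_j=f(\xi_{j-r},\dots,\xi_{j+r})$. The function $f$ is its
\textbf{local rule}. The automaton is \textbf{reversible} if it has an
inverse that is a cellular automaton. The inverse can then be found by
exhaustive search.

\begin{theorem}[\citealp{KO}]
\label{thm:ko}
It is undecidable whether a given reversible cellular automaton $F$
satisfies $F^m=\id$ for some $m\geq1$.
\end{theorem}

\section{Zero divisors}
\label{sec:dom}

\subsection{Transducers and their algebras}

\begin{defn}
Let $Y=Y_1\sqcup Y_2$ be a finite set, regarded as the generating set of
the monoid $M(Y_1)\times M(Y_2)$. A \textbf{transducer} $\calt$ is a
finite directed graph, with vertex set $V$ and edge set $E$, in which
each edge $e$ has a label $\ell(e)\in Y$. For a path $\pi$, we denote by
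$s(\pi)$ its source, by $t(\pi)$ its target, and by
$\ell(\pi)\in M(Y_1)\times M(Y_2)$ the product of its labels. Two paths
are \textbf{equivalent} if they have the same source, target and label.
We call $\calt$ \textbf{unambiguous} if equivalent paths are equal.
\end{defn}

Equivalent paths have the same length.

\begin{defn}
Let $X=Y\sqcup V\sqcup E$. The algebra $A(\calt)$ is generated by $X$
subject to the set $S_\calt$ of relations
\begin{align}
y_2\,y_1&=y_1\,y_2 &&(y_1\in Y_1,\ y_2\in Y_2),\label{eq:com}\\
s(e)\,e&=\ell(e)\,t(e) &&(e\in E).\label{eq:edge}
\end{align}
\end{defn}

Order $X$ linearly so that $Y_1<Y_2<V<E$, and use the
degree-lexicographic order.

\begin{prop}
\label{pp:gsdom}
The set $S_\calt$ has no compositions, and so it is a Gr\"obner-Shirshov
basis. The graded algebra $A(\calt)$ is Koszul and has global dimension
at most two.
\end{prop}

\begin{proof}
The leading words are the left hand sides of Eqs.~\eqref{eq:com}
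and~\eqref{eq:edge}. They are distinct words of length two that begin in
$Y_2\cup V$ and end in $Y_1\cup E$. Hence there are no overlaps and no
inclusions. An algebra with a homogeneous quadratic Gr\"obner-Shirshov
basis is Koszul \citep{Pr}. In the absence of overlaps, the resolution
of \citet{An} has length at most two.
\end{proof}

We identify a nonempty path with a word in $M(E)$. Repeated use of
Eq.~\eqref{eq:edge} gives
\begin{equation}
s(\pi)\,\pi=\ell(\pi)\,t(\pi)\qquad\text{in }A(\calt),
\label{eq:path}
\end{equation}
where the right hand side is well defined by Eq.~\eqref{eq:com}.

\begin{exam}
Suppose that $e_1e_2$ and $e_3e_4$ are paths from $p$ to $q$, and that
$e_1,e_2,e_3,e_4$ have labels $y_1,y_2,y_2,y_1$ with $y_i\in Y_i$. Then
$p\,(e_1e_2-e_3e_4)=0$, although both factors are nonzero.
\end{exam}

\subsection{The criterion}

Let $G$ be the direct product of the free groups on $Y_1$ and on $Y_2$. It
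contains $M(Y_1)\times M(Y_2)$. Let $\Gamma$ be the free product of $G$
with the free group on $V$. The assignments
\[
y\mapsto y,\qquad p\mapsto p,\qquad e\mapsto s(e)^{-1}\ell(e)\,t(e)
\qquad (y\in Y,\ p\in V,\ e\in E)
\]
respect the relations. They define a homomorphism
$\theta:A(\calt)\to\bfk\Gamma$, and every nonempty path satisfies
\begin{equation}
\theta(\pi)=s(\pi)^{-1}\ell(\pi)\,t(\pi).
\label{eq:theta}
\end{equation}

Every word in $M(X)$ factors uniquely into \textbf{blocks} of three kinds:
maximal nonempty subwords with letters in $Y$, single letters from $V$,
and maximal nonempty subwords that are paths.

\begin{lemma}
\label{lem:blocks}
Let $w$ and $w'$ be normal words with $\theta(w)=\theta(w')$. Then $w'$ is
obtained from $w$ by replacing each path block by an equivalent path.
\end{lemma}

\begin{proof}
Write $\theta(w)$ as a sequence of symbols from
$V\cup V^{-1}\cup(G\setminus\{1\})$. A block of the first or second kind
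contributes one symbol, and a path block contributes the three symbols
in Eq.~\eqref{eq:theta}. We claim that this sequence is reduced in the
free product. There are three cases to exclude.

\smallskip\noindent\textbf{Case I.} Suppose that two adjacent symbols lie
in $G$. The label of a path block is flanked by symbols from $V^{-1}$ and
$V$. So both symbols come from blocks with letters in $Y$, contrary to
the maximality of these blocks.

\smallskip\noindent\textbf{Case II.} Suppose that $p^{-1}$ is followed by
$p$. This is impossible, since every symbol from $V^{-1}$ is followed by
a symbol from $G$.

\smallskip\noindent\textbf{Case III.} Suppose that $p$ is followed by
$p^{-1}$. Then $p^{-1}$ begins a path block whose first edge $e$ has source
$p$. If the preceding block is the letter $p$, then $w$ contains $s(e)e$
and is not normal. If it is a path with target $p$, then the two blocks
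together form a path, contrary to maximality.

\smallskip
By the normal form theorem for free products, $w$ and $w'$ give the same
sequence of symbols. This sequence determines its division into blocks.
Indeed, each symbol from $V^{-1}$ forms a path block with the next two
symbols, and each remaining symbol is a block. The three symbols of a
path block determine the path up to equivalence. A normal word with
letters in $Y$ lies in $M(Y_1)M(Y_2)$, and so is determined by its value
in $G$.
\end{proof}

\begin{theorem}
\label{thm:dom}
For a transducer $\calt$ and any field $\bfk$, the following statements
are equivalent.
\begin{enumerate}
\item $\calt$ is unambiguous.
\item The homomorphism $\theta$ is injective.
\item $A(\calt)$ embeds in a division ring.
\item $A(\calt)$ has no zero divisors.
\item $A(\calt)$ has no nonzero nilpotent elements.
\end{enumerate}
\end{theorem}

\begin{proof}
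(1) $\Longrightarrow$ (2). By Lemma~\ref{lem:blocks}, $\theta$ sends
distinct normal words to distinct elements of $\Gamma$.

\smallskip\noindent
(2) $\Longrightarrow$ (3). Free groups admit linear orders that are
invariant on both sides. This property passes to direct products, and it
passes to free products by \citet{Vi}. So $\Gamma$ is an ordered group,
and $\bfk\Gamma$ embeds in a division ring \citep{Ma,Ne}.

\smallskip\noindent
(3) $\Longrightarrow$ (4) $\Longrightarrow$ (5). These are clear.

\smallskip\noindent
(5) $\Longrightarrow$ (1). Let $\pi\neq\pi'$ be equivalent paths with source
$p$. The words $\pi p$ and $\pi'p$ are distinct and normal. So
$z=(\pi-\pi')p$ is nonzero by Proposition~\ref{pp:gsdom}. By
Eq.~\eqref{eq:path} we have $p(\pi-\pi')=0$, and hence $z^2=0$.
\end{proof}

\subsection{Undecidability}

The next lemma is the standard encoding of a Post instance by automata
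with two tapes, which goes back to \citet{RS}. We give the proof because
our definition of ambiguity allows arbitrary endpoints.

\begin{lemma}
\label{lem:amb}
From a Post instance $\calp$ one can compute a transducer that is
unambiguous if and only if $\calp$ has no solution.
\end{lemma}

\begin{proof}
Let $Y_1=\{1,\dots,m\}$ and $Y_2=\Sigma\sqcup\{\#\}$. Start with four
vertices $p,q_g,q_h,r$. For every $i$, add one path from $p$ to $q_g$ and
one from $q_g$ to $q_g$, both spelling the word $i\,g_i$. Add one path from
$p$ to $q_h$ and one from $q_h$ to $q_h$, both spelling $i\,h_i$. All these
paths consist of new edges and new interior vertices. Finally, add edges
labelled $\#$ from $q_g$ and from $q_h$ to $r$.

The paths from $p$ to $r$ through $q_g$ have the labels $(I,g_I\#)$, and
those through $q_h$ have the labels $(I,h_I\#)$, where $I$ is nonempty. So
a solution gives two distinct equivalent paths.

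Conversely, take two distinct equivalent paths. The monoid of labels is
cancellative, so we may remove a common initial segment and assume that
their first edges differ. Their source has more than one outgoing edge,
so it is $p$, $q_g$ or $q_h$. If one first edge is labelled $\#$, then both
paths have length one and label $\#$, and they coincide. So both first
edges have labels in $Y_1$, and these labels are equal. This forces the
source to be $p$, with one path heading to $q_g$ and the other to $q_h$.
Their common target can only be $r$. Then $(I,g_I\#)=(J,h_J\#)$ for some
nonempty $I$ and $J$, so $I$ is a solution.
\end{proof}

\begin{coro}
\label{co:dom}
Let $\bfk$ be any field. Consider the algebras given by finitely many
relations $x_ix_j=x_kx_l$ whose leading words, in the
degree-lexicographic order, are distinct and do not overlap.
\begin{enumerate}
\item Each of the following is undecidable for such an algebra: whether it
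is a domain, whether it has no nonzero nilpotent elements, and whether it
embeds in a division ring.
\item There is no computable function $D$ such that every such algebra
with $n$ generators, if it is not a domain, has nonzero elements $f,g$ of
degree at most $D(n)$ with $fg=0$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (1) follows from Theorems~\ref{thm:post} and~\ref{thm:dom},
Proposition~\ref{pp:gsdom} and Lemma~\ref{lem:amb}.

For Part (2), suppose that $fg=0$ in $A(\calt)$, with $f$ and $g$ nonzero
of degree at most $d$. Since $\bfk\Gamma$ is a domain, $\theta$ kills $f$ or
$g$. Hence two distinct normal words of length at most $d$ have the same
image. By Lemma~\ref{lem:blocks}, there are distinct equivalent paths of
length at most $d$. A function $D$ would therefore allow us to decide
ambiguity by a finite search, contrary to Lemma~\ref{lem:amb} and
Theorem~\ref{thm:post}.
\end{proof}

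\section{Simplicity}
\label{sec:sim}

The algebras of Section~\ref{sec:dom} are connected graded and are far
from simple. We now adjoin annihilation operators, with relations in the
style of the Wick algebras of \citet{JSW}. In this section we assume that
$\bfk$ is not algebraic over a finite field.

\subsection{The algebra of a Post instance}

Let $\calp$ be a Post instance. We assume that its first two pairs are
\begin{equation}
(g_1,h_1)=(\alpha,1),\qquad (g_2,h_2)=(1,\beta),
\label{eq:norm}
\end{equation}
where $\alpha$ and $\beta$ are distinct letters that occur in no other pair.
Such pairs cannot take part in a solution, so adjoining them does not
affect solvability.

As in \citet{Pa}, we turn words into scalars. Let $n=|\Sigma|$. In
characteristic zero, assign to the letters the digits $1,\dots,n$ and put
$B=n+1$. In characteristic $p$, fix $\vartheta\in\bfk$ transcendental over
$\FF_p$, assign the digits $1,\vartheta,\dots,\vartheta^{n-1}$ and put
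$B=\vartheta^n$. For a word $u$ with digits $d_0,\dots,d_{k-1}$, let
$[u]=\sum_jd_jB^j$. In both cases $u\mapsto[u]$ is injective, and
\begin{equation}
[uv]=[u]+B^{|u|}[v].
\label{eq:val}
\end{equation}
Put $\lambda_i=B^{|g_i|}$ and $\mu_i=B^{|h_i|}$.

\begin{defn}
Let $Z=\{a_1,\dots,a_m,b\}$ and $Z^*=\{a_1^*,\dots,a_m^*,b^*\}$. The
algebra $C(\calp)$ is generated by $Z\sqcup\{x\}\sqcup Z^*$ subject to the
set $S_\calp$ of relations
\begin{align}
x\,a_i&=a_i(\lambda_ix+[g_i]), \qquad x\,b=0,\label{eq:c1}\\
a_i^*\,x&=(\lambda_ix+[g_i])\,a_i^*, \qquad b^*x=0,\label{eq:c2}\\
a_i^*a_i&=\mu_i\sum_{l=1}^m a_la_l^*+(\lambda_i-\mu_i)x+[g_i]-[h_i],
 \qquad b^*b=1,\label{eq:c3}\\
y^*z&=0\qquad(y,z\in Z,\ y\neq z).\label{eq:c4}
\end{align}
\end{defn}

For $v=z_1\cdots z_k\in M(Z)$ we write $v^*=z_k^*\cdots z_1^*$, and for
$I=i_1\cdots i_k$ we write $a_I=a_{i_1}\cdots a_{i_k}$. Order the
generators linearly so that $Z<x<Z^*$.

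\begin{prop}
\label{pp:gssim}
The set $S_\calp$ is a Gr\"obner-Shirshov basis for the
degree-lexicographic order. The words $u\,x^k\,v^*$ with $u,v\in M(Z)$ and
$k\geq0$ form a basis of $C(\calp)$.
\end{prop}

\begin{proof}
The leading words are the left hand sides, so the normal words are as
stated. The only compositions come from the words $y^*xz$ with
$y,z\in Z$. If $y\neq z$ or $y=z=b$, both results are rewritten to zero.
It remains to consider $a_i^*xa_i$. Let $R_i$ be the right hand side of
the first relation in Eq.~\eqref{eq:c3}. The two results are rewritten to
\[
(\lambda_ix+[g_i])\,R_i\qquad\text{and}\qquad R_i\,(\lambda_ix+[g_i]).
\]
Both $x\,a_la_l^*$ and $a_la_l^*\,x$ are rewritten to
$a_l(\lambda_lx+[g_l])a_l^*$, so this composition is trivial as well. Now
apply Theorem~\ref{thm:cd}.
\end{proof}

\subsection{A module of infinite words}

Let $W$ be the vector space whose basis is the set of right infinite
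words in $Z$ with infinitely many letters $b$. Such a word has a unique
expression $\xi=a_I\,b\,\eta$, with $I$ possibly empty. Put
\[
\gamma(\xi)=[g_I],\qquad \chi(\xi)=[h_I],\qquad
\Delta(\xi)=\gamma(\xi)-\chi(\xi).
\]
These scalars vanish on words that begin with $b$. By Eq.~\eqref{eq:val},
\begin{equation}
\gamma(a_i\xi)=\lambda_i\gamma(\xi)+[g_i],\qquad
\chi(a_i\xi)=\mu_i\chi(\xi)+[h_i].
\label{eq:rec}
\end{equation}
Let $z\in Z$ act on $W$ by $\xi\mapsto z\xi$. Let $z^*$ kill the words that
do not begin with $z$, and set
\[
x\cdot\xi=\gamma(\xi)\,\xi,\qquad
a_i^*\cdot a_i\xi=\Delta(a_i\xi)\,\xi,\qquad
b^*\cdot b\xi=\xi.
\]

\begin{lemma}
These formulas make $W$ a $C(\calp)$-module.
\end{lemma}

\begin{proof}
Eqs.~\eqref{eq:c1} and~\eqref{eq:c2} follow from Eq.~\eqref{eq:rec} and
from $\gamma(b\xi)=0$. Eq.~\eqref{eq:c4} and the relation $b^*b=1$ are
clear. Since $\Delta(b\xi)=0$, the element $\sum_la_la_l^*$ multiplies
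every word $\xi$ by $\Delta(\xi)$. So the remaining relation amounts to
\[
\Delta(a_i\xi)=\mu_i\Delta(\xi)+(\lambda_i-\mu_i)\gamma(\xi)+[g_i]-[h_i],
\]
which again follows from Eq.~\eqref{eq:rec}.
\end{proof}

For $v\in M(Z)$, the element $v^*$ kills the words that do not begin with
$v$, and it sends $v\eta$ to a multiple of $\eta$. The coefficient is the
product of the values of $\Delta$ on those suffixes of $v\eta$ that start at
a letter $a_i$ of $v$. Two observations will be used repeatedly. If $v$
ends in $b$, the coefficient does not depend on $\eta$. If $\calp$ has no
solution, the coefficient is nonzero.

\begin{lemma}
\label{lem:faith}
If $\calp$ has no solution, then $W$ is a faithful module.
\end{lemma}

\begin{proof}
Let $c=\sum_{u,v}u\,f_{u,v}(x)\,v^*$, where $u,v\in M(Z)$ and the
polynomials $f_{u,v}$ are not all zero. Let $N\geq1$ bound the lengths of
the words $v$ that occur in nonzero terms. Among these words, consider
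the ones with the fewest letters $b$, and let $v$ be a longest of them.
Write $v=v_0a_K$, where $v_0$ is empty or ends in $b$. Fix $u$ with
$f_{u,v}\neq0$. For $j,k\geq N$, put
\[
\eta=a_1^{\,j}a_2^{\,k}\,bbb\cdots.
\]
By Eq.~\eqref{eq:norm}, $\gamma(\eta)=[\alpha^j]$ and $\chi(\eta)=[\beta^k]$.
We compute the coefficient of $u\eta$ in $c\cdot v\eta$.

Suppose that a term $u'f_{u',v'}(x)\,v'^*$ contributes to it. Then $v'$ is a
prefix of $v\eta$ of length at most $N$, so $v'$ has no more letters $b$
than $v$. By the choice of $v$, it has equally many, and $|v'|\leq|v|$.
Hence $v'=v_0a_{K'}$ for a factorization $K=K'K''$. The term sends $v\eta$
to a multiple of $u'a_{K''}\eta$. The equation $u'a_{K''}\eta=u\eta$ holds if
and only if $u'a_{K''}=u$, as one sees from the position of the last
letter different from $b$. Thus there is at most one such term for each
prefix $K'$ of $K$, and these terms do not depend on $j$ and $k$.

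The contribution of the term belonging to $K'$ is
\[
\kappa\; f_{u',v'}\bigl(\gamma(a_{K''}\eta)\bigr)\prod_J\Delta(a_J\eta).
\]
Here $J$ runs over the $|K'|$ suffixes of $K$ that are longer than $K''$,
and $\kappa$ is the nonzero constant by which $v_0^*v_0$ acts. By
Eq.~\eqref{eq:rec}, $\gamma(a_{K''}\eta)$ is an affine function of
$\gamma(\eta)$ alone. Each $\Delta(a_J\eta)$ is an affine function of
$\gamma(\eta)$ and $\chi(\eta)$ in which $\chi(\eta)$ has a nonzero
coefficient.

Therefore the coefficient of $u\eta$ equals $Q([\alpha^j],[\beta^k])$ for a
polynomial $Q(T_1,T_2)$ that is independent of $j$ and $k$. The term
belonging to $K'$ has degree at most $|K'|$ in $T_2$. So the coefficient of
$T_2^{|K|}$ in $Q$ is a nonzero multiple of $f_{u,v}(T_1)$, and $Q\neq0$.
The points $([\alpha^j],[\beta^k])$ with $j,k\geq N$ form a product of two
infinite subsets of $\bfk$. Hence $Q$ does not vanish at all of them, and
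$c$ acts nontrivially.
\end{proof}

\subsection{The criterion}

\begin{theorem}
\label{thm:sim}
Let $\calp$ be a Post instance satisfying Eq.~\eqref{eq:norm}, with $\alpha$
and $\beta$ occurring in no other pair. The following statements are
equivalent.
\begin{enumerate}
\item $\calp$ has no solution.
\item For every nonzero $c\in C(\calp)$ there are $c',c''\in C(\calp)$ with
$c'\,c\,c''=1$.
\item $C(\calp)$ is simple.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:post} and Proposition~\ref{pp:gssim}, this
answers Problem~\ref{pr:rec} for simplicity.

\begin{coro}
\label{co:sim}
Let $\bfk$ be a field that is not algebraic over a finite field. It is
undecidable whether an algebra is simple, when the algebra is given by a
finite Gr\"obner-Shirshov basis for the degree-lexicographic order that
consists of polynomials of degree two.
\end{coro}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
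(1) $\Longrightarrow$ (2). By Lemma~\ref{lem:faith}, identities in
$C(\calp)$ can be checked on $W$, and there is an infinite word $\xi$ with
$c\cdot\xi\neq0$. Write $c=\sum u\,f_{u,v}(x)\,v^*$. Choose a prefix $w$ of
$\xi$ that ends in $b$ and is longer than every $v$ that occurs. If $v$ is
not a prefix of $w$, then $v^*w=0$. If $w=vw'$, then $w'$ is nonempty and
ends in $b$. In this case the scalars produced by $f_{u,v}(x)\,v^*$ on a
word $w\eta$ do not depend on $\eta$, so $f_{u,v}(x)\,v^*w$ is a scalar
multiple of $w'$. Since $c\cdot\xi\neq0$, we obtain
\[
c\,w=\kappa_1u_1+\cdots+\kappa_ru_r,
\]
with $r\geq1$, distinct words $u_i\in M(Z)$, and nonzero $\kappa_i\in\bfk$.

Let $e=a_1^{\,q}b$, where $q\geq\max_i|u_i|$. We claim that $u_ie$ is not a
prefix of $u_je$ when $i\neq j$. Otherwise $u_j=u_iy$ with $1\leq|y|\leq q$,
and $e$ is a prefix of $ye$. But the letter in position $q+1$ is $b$ in $e$
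and $a_1$ in $ye$. This proves the claim.

It follows that $(u_1e)^*u_ie=0$ for $i\neq1$. On the other hand,
$(u_1e)^*u_1e$ is a nonzero scalar, because $u_1e$ ends in $b$ and $\calp$
has no solution. Hence $(u_1e)^*\,c\,we$ is a nonzero scalar.

\smallskip\noindent
(2) $\Longrightarrow$ (3). This is clear, since $C(\calp)\neq0$.

\smallskip\noindent
(3) $\Longrightarrow$ (1). Call a word of the basis of $W$ \emph{singular}
if it has a suffix $a_i\eta$ with $\Delta(a_i\eta)=0$. Let $W_0$ be the span
of the singular words. It is stable under $Z$, $x$ and $b^*$. It is also
stable under $a_i^*$, for if $a_i\eta$ is singular, then either $\eta$ is
singular or $\Delta(a_i\eta)=0$. The word $bbb\cdots$ is not singular. So
$W/W_0$ is a nonzero module, and its annihilator is a proper ideal.

Suppose that $I$ is a solution. Then $a_Ib$ maps $W$ into $W_0$, so it lies
in this ideal. It is nonzero by Proposition~\ref{pp:gssim}. Hence
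$C(\calp)$ is not simple.
\end{proof}

\section{Simplicity over an arbitrary field}
\label{sec:lea}

The preceding construction needs a scalar $B$ of infinite multiplicative
order. We now give a construction that works over every field, at the
price of longer relations and a different monomial order. It uses an
automorphism of a Leavitt algebra that is built from a cellular
automaton. The link between such automorphisms and cellular automata is
known for Cuntz algebras \citep{CHS} and for Higman-Thompson groups
\citep{BBCO}. We prove the statements about it that we need.

\subsection{Leavitt algebras}

Let $\Omega$ be a finite set with at least two elements. The
\textbf{Leavitt algebra} $L$ has generators $x$ and $x^*$ for $x\in\Omega$,
and relations
\begin{equation}
x^*y=\delta_{xy}\quad(x,y\in\Omega),\qquad \sum_{x\in\Omega}xx^*=1.
\label{eq:L}
\end{equation}
It is simple \citep{Le}. For a degree-lexicographic order, the leading
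words are the words $x^*y$ and the word $zz^*$, where $z$ is the largest
element of $\Omega$. The compositions come from $x^*zz^*$ and $zz^*y$, which
are rewritten in both ways to $\delta_{xz}z^*$ and $\delta_{zy}z$,
respectively. So the relations form a Gr\"obner-Shirshov basis; see also
\citet{AAJZ}.

Let $U$ be the vector space with basis $\Omega^\NN$. Let $x$ act by
$\xi\mapsto x\xi$. Let $x^*$ send $x\xi$ to $\xi$ and kill all other
sequences. This makes $U$ an $L$-module, which is faithful because $L$ is
simple. We regard $L$ as a subalgebra of $\End_\bfk(U)$, and use the
notation $u^*$ for words $u$ as before.

\subsection{The automorphism attached to a cellular automaton}

\begin{defn}
Let $\Phi$ be a cellular automaton on $\Omega^\ZZ$ of radius $c$. A map
$\tau:\Omega^\NN\to\Omega^\NN$ \textbf{follows} $\Phi$ with constant $c$ if
\begin{enumerate}
\item for every $j\geq0$, the entry $(\tau\xi)_j$ depends only on
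$\xi_0,\dots,\xi_{j+c}$;
\item for every $j\geq c$, this entry is the value of the local rule of
$\Phi$ at $(\xi_{j-c},\dots,\xi_{j+c})$.
\end{enumerate}
\end{defn}

If $\tau_i$ follows $\Phi_i$ with constant $c_i$ for $i=1,2$, then
$\tau_1\tau_2$ follows $\Phi_1\Phi_2$ with constant $c_1+c_2$.

From now on, let $F$ be a reversible cellular automaton on $\Lambda^\ZZ$.
Choose $r\geq1$ so that $F$ and $F^{-1}$ both have radius $r$, and put
$c=4r$. Let $\Omega=\Lambda\times\Lambda$, and let $\Phi=F\times F^{-1}$ act on
$\Omega^\ZZ=\Lambda^\ZZ\times\Lambda^\ZZ$. The next lemma uses the device by
which reversible automata are written as products of local
permutations; compare \citet{Ka}.

\begin{lemma}
One can construct from $F$ a bijection $\tau$ of $\Omega^\NN$ such that
$\tau$ follows $\Phi$ and $\tau^{-1}$ follows $\Phi^{-1}$, both with constant
$c$.
\end{lemma}

\begin{proof}
Let $H=F\times\id$. Let $\varsigma$ exchange the two components of every
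entry of a sequence, and let $\varsigma'$ do so only at the positions
$j\geq3r$. Then $\rho=H^{-1}\varsigma'H$ is an involution of $\Omega^\ZZ$, and
$(\rho\xi)_j$ depends only on $\xi_{j-2r},\dots,\xi_{j+2r}$. Moreover,
\[
(\rho\xi)_j=\xi_j\quad(j<2r),\qquad
(\rho\xi)_j=(H^{-1}\varsigma H\xi)_j\quad(j\geq4r).
\]
So the entries of $\rho\xi$ at nonnegative positions depend only on the
entries of $\xi$ at nonnegative positions. Hence $\rho$ induces an
involution $\rho_+$ of $\Omega^\NN$, which follows $H^{-1}\varsigma H$ with
constant $c$. Since $\varsigma H^{-1}\varsigma H=\Phi$, we can take
$\tau=\varsigma\rho_+$, with inverse $\rho_+\varsigma$.
\end{proof}

We extend $\tau$ linearly to $U$.

\begin{lemma}
Conjugation by $\tau$ restricts to an automorphism $\sigma$ of $L$. The
values of $\sigma$ and $\sigma^{-1}$ on the generators are sums of words that
can be computed from $F$.
\end{lemma}

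\begin{proof}
Let $x\in\Omega$, $\xi\in\Omega^\NN$ and $\zeta=\tau^{-1}\xi$. For $j\geq c$, the
entries $(\tau(x\zeta))_{j+1}$ and $(\tau\zeta)_j=\xi_j$ are values of the local
rule at the same word, so they are equal. The first $c+1$ entries of
$\tau(x\zeta)$ depend only on $x,\zeta_0,\dots,\zeta_{2c-1}$, and hence only on
$x,\xi_0,\dots,\xi_{3c-1}$. So for each word $u$ of length $3c$ there is a
computable word $w(x,u)$ of length $3c+1$ such that
\[
\tau x\tau^{-1}(u\eta)=w(x,u)\,\eta\qquad(\eta\in\Omega^\NN).
\]
For fixed $x$ these words are distinct, because $\tau x\tau^{-1}$ is
injective. The operator $\tau x^*\tau^{-1}$ inverts this injection on its
image and kills all other sequences. Thus
\[
\tau x\tau^{-1}=\sum_{|u|=3c}w(x,u)\,u^*,\qquad
\tau x^*\tau^{-1}=\sum_{|u|=3c}u\,w(x,u)^*.
\]
The same argument applies to $\tau^{-1}$.
\end{proof}

\subsection{The criterion}

Let $L(F)=\bigoplus_{j\in\ZZ}L\,t^j$ be the skew Laurent polynomial algebra
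in which $tv=\sigma(v)t$ for $v\in L$. It acts on $U$, with $t$ acting as
$\tau$. Let $X$ be the set of generators of $L$, and let $\bar t$ stand for
$t^{-1}$. Let $S_F$ consist of the relations~\eqref{eq:L} together with
\begin{equation}
t\,v=\sigma(v)\,t,\qquad \bar t\,v=\sigma^{-1}(v)\,\bar t\quad(v\in X),
\qquad t\,\bar t=1,\qquad \bar t\,t=1.
\label{eq:t}
\end{equation}

Write a word in $X\cup\{t,\bar t\}$ as $w_0t_1w_1\cdots t_kw_k$, with
$w_i\in M(X)$ and $t_i\in\{t,\bar t\}$. Compare two words first by
$t_1\cdots t_k$, and then by $w_k,w_{k-1},\dots,w_0$ in turn, each time in
the degree-lexicographic order. This \textbf{wreath product order} is a
well-order. It is preserved by multiplication by a letter on either
side, so it is a monomial order.

\begin{prop}
\label{pp:gslea}
The set $S_F$ is a Gr\"obner-Shirshov basis for the wreath product order,
and it presents $L(F)$.
\end{prop}

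\begin{proof}
The leading words in Eq.~\eqref{eq:t} are the left hand sides. So the
normal words are $w\,t^j$ with $j\geq0$ and $w\,\bar t^{\,j}$ with $j\geq1$,
where $w$ is a normal word of $L$. The relations hold in $L(F)$, and these
words map to a basis of $L(F)$. The result follows from
Theorem~\ref{thm:cd}.
\end{proof}

\begin{theorem}
\label{thm:lea}
For a reversible cellular automaton $F$ and any field $\bfk$, the
following statements are equivalent.
\begin{enumerate}
\item $F^m\neq\id$ for all $m\geq1$.
\item $L(F)$ is simple.
\item $U$ is a faithful $L(F)$-module.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:ko} and Proposition~\ref{pp:gslea}, we obtain the
following.

\begin{coro}
\label{co:lea}
Over every field, it is undecidable whether an algebra is simple, when
the algebra is given by a finite Gr\"obner-Shirshov basis for a wreath
product order.
\end{coro}

\begin{proof}[Proof of Theorem~\ref{thm:lea}]
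(1) $\Longrightarrow$ (2). We begin with the usual argument for skew
Laurent rings \citep{Jo}. Suppose that $J$ is a nonzero proper ideal. Let
$m$ be minimal such that $J$ contains a nonzero element
$z=e_0+e_1t+\cdots+e_mt^m$ with all $e_j\in L$. By minimality, every such
element has $e_0\neq0$ and $e_m\neq0$. Their constant coefficients, together
with zero, form an ideal of $L$. Since $L$ is simple, we may take $e_0=1$.
Then $m\geq1$, because $J$ is proper.

For $v\in L$, the element $(vz-zv)t^{-1}$ lies in $J$ and involves only
$1,t,\dots,t^{m-1}$. So it is zero. With $e=e_m$, this gives
\[
v\,e=e\,\sigma^m(v)\qquad(v\in L).
\]
Thus $Le=eL$ is a nonzero ideal of $L$, and $e$ is invertible. Moreover,
the invertible operator $e\tau^m$ on $U$ commutes with $L$.

Choose $\xi\in\Omega^\NN$ in which every finite word occurs infinitely often.
For each prefix $u$ of $\xi$, the projection $uu^*$ fixes $\xi$, and so it
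fixes $e\tau^m\xi$. Hence $e\tau^m\xi$ is a nonzero multiple of $\xi$. An
element of $L$ sends a sequence to a linear combination of sequences
obtained from it by replacing a finite prefix by a finite word. So there
is $k\in\ZZ$ such that $(\tau^m\xi)_j=\xi_{j+k}$ for all large $j$.

The map $\tau^m$ follows $\Phi^m$. By the choice of $\xi$, the automaton
$\Phi^m$ is therefore the shift by $k$. Thus $F^m$ and $F^{-m}$ are both the
shift by $k$ on $\Lambda^\ZZ$. Their product is the identity, so $k=0$ and
$F^m=\id$. This contradicts (1).

\smallskip\noindent
(2) $\Longrightarrow$ (3). The annihilator of $U$ is a proper ideal.

\smallskip\noindent
(3) $\Longrightarrow$ (1). Suppose that $F^m=\id$ with $m\geq1$. Then
$\tau^m$ follows the identity with constant $mc$. So it changes only the
first $mc$ entries of a sequence, in a way that depends only on the first
$2mc$ entries. Hence $\tau^m=\sum_{|u|=2mc}w(u)\,u^*$ for suitable words
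$w(u)$, and the nonzero element $t^m-\sum_uw(u)\,u^*$ of $L(F)$ kills $U$.
\end{proof}

\section{Summary and outlook}
\label{sec:sum}

Problem~\ref{pr:rec} has a negative answer, over every field, both for
the absence of zero divisors and for simplicity. For zero divisors this
happens already among binomial Koszul algebras of global dimension at
most two. There the first zero divisor can appear in a degree that no
computable function of the number of generators bounds.

Two cases are not covered by our proofs. First, when $\bfk$ is algebraic
over a finite field, our result on simplicity uses the wreath product
order. We do not know whether it holds over these fields for the
degree-lexicographic order, which is the setting of \citet{GL}.

Second, the algebras used in our reductions contain free subalgebras and
have exponential growth. A domain of polynomial growth satisfies the Ore
condition, so the free products of Section~\ref{sec:dom} are not
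available there. Since polynomial growth is itself recognizable for the
degree-lexicographic order \citep{Uf}, it is natural to ask: is there an
algorithm that recognizes domains, or simple algebras, among the algebras
of polynomial growth with a finite Gr\"obner-Shirshov basis?

\end{document}
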